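\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,dsfont,cite}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dfz}{\triangleq}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bv}{\bm{v}}
\newcommand{\ys}{\by^\star_{k,\mu}}
\newcommand{\head}[1]{\par\vspace*{5pt}\noindent #1}
\newcommand{\done}{~\hfill$\square$\par\vspace*{5pt}}

\begin{document}
\title{Error Exponents of Diffusion-Based Adaptive Distributed Detection:
A Short Proof by Bounded Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matta, Braca, Marano and Sayed showed that the steady-state error
probabilities of a diffusion network of detectors vanish exponentially in the
inverse of the step-size, with exponents proportional to the number of agents.
This work gives a short proof of their large deviations theorem under the same
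hypotheses. The scaled logarithmic moment generating function of each agent is
written exactly as an integral over the unit interval, and its limit follows
from bounded convergence. The argument needs no Taylor expansion, no comparison
with a centralized system, and no rate of convergence for the powers of the
combination matrix. The error exponents follow for all decision regions
admitted in the original work, after a correction that is necessary for
irregular regions. The same integral also yields asymptotic normality.
\end{abstract}

\section{Overview}
\IEEEPARstart{A}{network} that must follow a changing state of nature cannot
let its step-size vanish. With a constant step-size $\mu$, the statistic held
by each agent keeps fluctuating, and the probabilities of a wrong decision
settle at steady-state values. Matta, Braca, Marano and Sayed~\cite{MBMS}
determined how these values scale for small $\mu$. Their main result is a large
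deviations principle~\cite[Th.~3]{MBMS}, together with the detection error
exponents that it implies~\cite[Th.~4]{MBMS}. The substance of their proof is
the evaluation of a limiting Logarithmic Moment Generating Function (LMGF).
Our purpose is to carry out this evaluation in a few lines.

\subsection{Related Work}
In~\cite{MBMS}, the limit is first computed for a fully connected network, and
a general network is then treated as a perturbation. Each stage has its own
remainder estimate. The result was extended in~\cite{Refined} to
right-stochastic matrices, with error bounds that lead to exact asymptotics.
In~\cite[Lemma~1]{ASL} it appears as a property of a scalar random series with
geometrically convergent coefficients. It underlies the analysis of adaptive
social learning in~\cite{ASL,Hu} and in the monograph~\cite{Book}. In the
probability literature, Kiesel and Stadtm\"uller~\cite{KS} treat general
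weighted sums of independent variables, under quantitative conditions on all
power sums of the weights (see the summary in~\cite[Sec.~2]{GRR}). None of these
results is used below. We do not know of an earlier proof of the network
theorem that dispenses with remainder estimates.

\subsection{Mechanism of the Proof}
The diffusion recursion gives total weight $\mu(1-\mu)^{i-1}$ to the data
collected $i-1$ steps in the past. This number is the length of the interval
$((1-\mu)^i,(1-\mu)^{i-1}]$, and these intervals partition $(0,1]$. A weighted
sum over the past is therefore an integral over $u\in(0,1]$. Fix $u<1$ and let
$\mu\to0$. The interval containing $u$ shrinks to $u$, and its index $i$
diverges. The first fact produces the limiting integral. The second makes the
$i$-th power of the combination matrix converge, and so removes the network.

Integration on a geometric grid is an old device. It goes back to Fermat, it
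defines Jackson's $q$-integral~\cite{Jackson}, and the corresponding limit
occurs in Karamata's proof of the Hardy--Littlewood Tauberian
theorem~\cite{Karamata}. The grid is also used in~\cite[Lemma~1]{MBMS} for the
fully connected case. The simplification offered here is to put the network
coefficients inside the integrand, so that one pointwise limit does the work of
both stages.

\head{\bf Notation.} Random quantities are set in boldface. A subscript
$h\in\{0,1\}$ marks a quantity computed under hypothesis ${\cal H}_h$. The
interior, closure and boundary of a set $\Gamma$ are $\Gamma^o$,
$\overline\Gamma$ and $\partial\Gamma$. We set $\inf\emptyset=\infty$ and
$\ln0=-\infty$, and $\rightsquigarrow$ denotes convergence in distribution.

\section{Preliminaries and Main Results}
There are $S$ agents. At time $n$, agent $k$ holds a local statistic
$\bx_k(n)$. Under a given hypothesis, these statistics are independent and
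identically distributed (i.i.d.) over $k$ and $n$, with the law of an
integrable, non-constant random variable $\bx$. For $0<\mu<1$, the agents run
the diffusion strategy
\begin{align}
\bv_k(n)&=(1-\mu)\,\by_k(n-1)+\mu\,\bx_k(n),\label{eq:adapt}\\
\by_k(n)&=\sum_{\ell=1}^S a_{k,\ell}\,\bv_\ell(n).\label{eq:combine}
\end{align}
As in~\cite{MBMS}, the matrix $A=[a_{k,\ell}]$ is doubly stochastic, and its
second largest eigenvalue magnitude is less than one. We use only the following
standard consequences for the entries $b_{k,\ell}(i)$ of $A^i$:
\begin{equation}
b_{k,\ell}(i)\ge0,\qquad \sum_{\ell=1}^S b_{k,\ell}(i)=1,\qquad
\lim_{i\to\infty}b_{k,\ell}(i)=\frac1S .
\label{eq:b}
\end{equation}

\subsection{Main Results}
The result to be proved is the scaling law of~\cite{MBMS} for the steady-state
false-alarm and miss-detection probabilities of agent $k$:
\begin{equation}
\boxed{\;\lim_{\mu\to0}\mu\ln\alpha_{k,\mu}=-S\,{\cal E}_0,\qquad
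\lim_{\mu\to0}\mu\ln\beta_{k,\mu}=-S\,{\cal E}_1\;}
\label{eq:main}
\end{equation}
where ${\cal E}_0$ and ${\cal E}_1$ depend only on the laws of $\bx$ and on the
decision regions. We keep the numbering of~\cite{MBMS}. Theorem~1 defines the
steady state. Theorem~3 is the large deviations principle, and its entire proof
is Appendix~B. Theorem~4 deduces~(\ref{eq:main}). Theorem~2, on asymptotic
normality, is a by-product and plays no role in the others.

\subsection{Comparison with the Original Proof}
Both proofs finish with the textbook G\"artner--Ellis theorem, and the work lies
in verifying its hypothesis. With $\psi$ denoting the LMGF of $\bx$, the
verification in~\cite[App.~B]{MBMS} uses:
\begin{itemize}
\item[$i)$] continuity and positivity of the derivative of $\psi(t)/t$;
\item[$ii)$] a second-order Taylor expansion for the fully connected network,
with an auxiliary function that bounds the remainders;
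\item[$iii)$] a first-order expansion around that network, with a second
auxiliary function and a geometric bound on $|b_{k,\ell}(i)-1/S|$;
\item[$iv)$] the continuity theorem for moment generating functions.
\end{itemize}
Here $i)$--$iii)$ are replaced by continuity of $\psi(t)/t$ and one application
of bounded convergence, and $iv)$ by Jensen's inequality and dominated
convergence.

\section{Existence of Steady-State Distribution}
Fix an agent $k$ and introduce the weights
\begin{equation}
w_{i,\ell}\dfz\mu(1-\mu)^{i-1}b_{k,\ell}(i),\qquad i\ge1,\quad 1\le\ell\le S .
\label{eq:w}
\end{equation}
By~(\ref{eq:b}), they satisfy $0\le w_{i,\ell}\le\mu$ and
$\sum_{i,\ell}w_{i,\ell}=1$. Iterating~(\ref{eq:adapt})--(\ref{eq:combine})
gives
\begin{equation}
\by_k(n)=(1-\mu)^n\sum_{\ell=1}^S b_{k,\ell}(n)\,\by_\ell(0)
+\sum_{i=1}^n\sum_{\ell=1}^S w_{i,\ell}\,\bx_\ell(n-i+1).
\label{eq:iter}
\end{equation}
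Since $\E\sum_{i,\ell}w_{i,\ell}|\bx_\ell(i)|=\E|\bx|<\infty$, the series
\begin{equation}
\boxed{\;\ys\dfz\sum_{i=1}^\infty\sum_{\ell=1}^S w_{i,\ell}\,\bx_\ell(i)\;}
\label{eq:ystar}
\end{equation}
converges absolutely, almost surely. The first term in~(\ref{eq:iter}) tends to
zero. After reversing the order of the i.i.d.\ data, the second term has the law
of the $n$-th partial sum of~(\ref{eq:ystar}). Slutsky's theorem now gives the
following statement.

\head{\textsc{Theorem 1:}} {\em (Steady state). For every initial state,
$\by_k(n)\rightsquigarrow\ys$ as $n\to\infty$.}\done

\section{The Small-$\mu$ Regime}
We begin with fluctuations of order $\sqrt\mu$.

\head{\textsc{Theorem 2:}} {\em (Asymptotic normality). If $\bx$ has finite
variance $\sigma_x^2$, then, for every $k$, as $\mu\to0$,}
\begin{equation}
\boxed{\;\frac{\ys-\E\bx}{\sqrt\mu}\rightsquigarrow
{\cal N}\!\left(0,\frac{\sigma_x^2}{2S}\right)\;}
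\end{equation}
\head{\em Proof:} See Appendix~A.\done

\subsection{Large Deviations of $\ys$}
A family $\bz_\mu$ obeys the Large Deviations Principle (LDP) with rate function
$I$ if, for every Borel set $\Gamma\subseteq\R$,
\begin{equation}
-\inf_{\Gamma^o}I\le\liminf_{\mu\to0}\mu\ln\P[\bz_\mu\in\Gamma]
\le\limsup_{\mu\to0}\mu\ln\P[\bz_\mu\in\Gamma]\le-\inf_{\overline\Gamma}I .
\label{eq:LDP}
\end{equation}
We use the same general criterion as~\cite{MBMS}.

\head{\textsc{G\"artner--Ellis Theorem}~\cite[Th.~2.3.6]{DZ}.} {\em Let
$\bz_\mu$ be real random variables. Suppose that
$\phi(t)=\lim_{\mu\to0}\mu\ln\E\,e^{t\bz_\mu/\mu}$ exists and is finite for every
$t\in\R$, and that $\phi$ is differentiable on $\R$. Then $\bz_\mu$ obeys the
LDP with rate function $I(\gamma)=\sup_{t\in\R}[\gamma t-\phi(t)]$.}\done

Define $\psi(t)\dfz\ln\E\,e^{t\bx}$ and $\phi_{k,\mu}(t)\dfz\ln\E\,e^{t\ys}$,
and let
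\begin{equation}
\omega(t)\dfz\int_0^t\frac{\psi(\tau)}{\tau}\,d\tau,\qquad
\Omega(\gamma)\dfz\sup_{t\in\R}\,[\gamma t-\omega(t)].
\label{eq:omega}
\end{equation}

\head{\textsc{Theorem 3:}} {\em (Large deviations). Suppose that $\psi$ is
finite on $\R$. For every agent $k$:
\begin{itemize}
\item[$i)$] For all $t\in\R$,
\begin{equation}
\boxed{\;\lim_{\mu\to0}\mu\,\phi_{k,\mu}(t/\mu)=S\,\omega(t/S)\;}
\label{eq:limit}
\end{equation}
\item[$ii)$] The family $\ys$ obeys the LDP with rate function
$I(\gamma)=S\,\Omega(\gamma)$.
\end{itemize}}
\head{\em Proof:} See Appendix~B.\done

\subsection{Main Implications of Theorem 3}
The rate function involves neither $k$ nor $A$. Every agent thus has the rate
function of the fully connected network.

Moreover, the bounds in~(\ref{eq:LDP}) meet for a large class of sets.
Appendix~C shows that $\Omega$ is continuous as a map from $\R$ to
$[0,\infty]$. If $\Gamma\subseteq\overline{\Gamma^o}$, the infima of $\Omega$
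over $\Gamma^o$, $\Gamma$ and $\overline\Gamma$ therefore coincide, and
\begin{equation}
\lim_{\mu\to0}\mu\ln\P[\ys\in\Gamma]=-S\inf_{\gamma\in\Gamma}\Omega(\gamma).
\label{eq:exact}
\end{equation}
This covers all open sets and all intervals of positive length.

\section{The Distributed Detection Problem}
Agent $k$ decides for ${\cal H}_h$ when $\by_k(n)\in\Gamma_h$, where
$\Gamma_0,\Gamma_1$ form a Borel partition of $\R$ that does not depend on
$\mu$. We adopt the standing assumption of~\cite[Sec.~V]{MBMS}:
\begin{equation}
\P_0[\ys\in\partial\Gamma_1]=\P_1[\ys\in\partial\Gamma_0]=0 .
\label{eq:null}
\end{equation}
By Theorem~1 and~(\ref{eq:null}), the two error probabilities converge as
$n\to\infty$ to
\begin{equation}
\alpha_{k,\mu}=\P_0[\ys\in\Gamma_1],\qquad
\beta_{k,\mu}=\P_1[\ys\in\Gamma_0].
\end{equation}

\head{\textsc{Theorem 4:}} {\em (Error exponents). Suppose that $\psi_0$ and
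$\psi_1$ are finite on $\R$, and that~(\ref{eq:null}) holds for all small $\mu$.
Then~(\ref{eq:main}) holds for every $k$, with
\begin{equation}
\boxed{\;{\cal E}_0=\inf_{\gamma\in\Gamma_1^o}\Omega_0(\gamma),\qquad
{\cal E}_1=\inf_{\gamma\in\Gamma_0^o}\Omega_1(\gamma)\;}
\label{eq:E}
\end{equation}
If $\Gamma_h\subseteq\overline{\Gamma_h^o}$, as for any threshold detector, then
$\Gamma_h^o$ can be replaced by $\Gamma_h$.}

\head{\em Proof:} By~(\ref{eq:null}), $\alpha_{k,\mu}=\P_0[\ys\in\Gamma_1^o]$ and
$\beta_{k,\mu}=\P_1[\ys\in\Gamma_0^o]$. Apply~(\ref{eq:exact}) to these two open
sets. The last claim follows from the continuity of $\Omega_0$ and
$\Omega_1$.\done

\head{\textsc{Remark I}.} In~\cite[Th.~4]{MBMS} the infima are taken over
$\Gamma_1$ and $\Gamma_0$ themselves, with no further condition. Read literally,
that formula can fail, as Sec.~\ref{sec:example} shows. Theorem~4 gives the
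exponents for every pair of regions admitted in~\cite{MBMS}, so it contains the
original formula in every case where that formula is true.

\head{\textsc{Remark II}.} Let $\Gamma_0=(-\infty,\eta]$ with
$\E_0\bx<\eta<\E_1\bx$. By Appendix~C, $\Omega_h$ is convex, continuous, and
vanishes only at $\E_h\bx$. Hence ${\cal E}_h=\Omega_h(\eta)>0$ for $h=0,1$.

\section{Example of Application}
\label{sec:example}
Consider the Gaussian shift-in-mean problem of~\cite{MBMS}. Here
$\bx\sim{\cal N}(m_h,2{\cal D})$ under ${\cal H}_h$, with $m_0=-{\cal D}$,
$m_1={\cal D}$ and ${\cal D}>0$. Then
\begin{equation}
\psi_h(t)=m_ht+{\cal D}t^2,\qquad
\omega_h(t)=m_ht+\frac{{\cal D}t^2}{2},\qquad
\Omega_h(\gamma)=\frac{(\gamma-m_h)^2}{2{\cal D}},
\end{equation}
and the threshold $\eta=0$ gives ${\cal E}_0={\cal E}_1={\cal D}/2$.

Now enlarge the decision region to $\Gamma_1=(0,\infty)\cup\{-{\cal D}\}$. Since
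$\ys$ is a non-degenerate Gaussian variable, (\ref{eq:null}) still holds and the
error probabilities do not change. Thus ${\cal E}_0={\cal D}/2$, in agreement
with~(\ref{eq:E}), whereas $\inf_{\Gamma_1}\Omega_0=0$. The interiors
in~(\ref{eq:E}) cannot be dropped in general.

\section{Concluding Remarks and Open Issues}
The proof of Theorem~3 uses nothing about the network beyond~(\ref{eq:b}). If the
limit $1/S$ in~(\ref{eq:b}) is replaced by $p_\ell$, the same lines give
$\sum_\ell\omega(p_\ell t)$ on the right-hand side of~(\ref{eq:limit}). This is
the formula of~\cite{Refined} for right-stochastic matrices, and it holds however
slowly the coefficients converge.

Bounded convergence gives no rate in~(\ref{eq:limit}). None is claimed in
Theorems~3 and~4 of~\cite{MBMS}, but the exact asymptotics of~\cite{Refined} do
use one. We leave open whether those finer results admit a similar shortening.

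\section*{Appendix A: Proof of Theorem 2}
Let $\chi$ be the characteristic function of $\bx-\E\bx$. Near the origin,
$\chi(s)=\exp\{-\frac12\sigma_x^2s^2[1+\epsilon(s)]\}$, where $\epsilon(s)\to0$
as $s\to0$. Since the weights add up to one, the characteristic function of
$(\ys-\E\bx)/\sqrt\mu$ at a fixed $t$ is, for small $\mu$,
\begin{equation}
\prod_{i,\ell}\chi\!\left(\frac{t\,w_{i,\ell}}{\sqrt\mu}\right)
=\exp\Bigg\{-\frac{\sigma_x^2t^2}{2}\sum_{i,\ell}\frac{w_{i,\ell}^2}{\mu}
\left[1+\epsilon\!\left(\frac{t\,w_{i,\ell}}{\sqrt\mu}\right)\right]\Bigg\}.
\end{equation}
The $\epsilon$ terms vanish uniformly, because $w_{i,\ell}/\sqrt\mu\le\sqrt\mu$.
Lemma~1 of Appendix~B, with $f(s)=s$, gives
$\sum_{i,\ell}w_{i,\ell}^2/\mu\to1/(2S)$. The product therefore tends to
$\exp\{-\sigma_x^2t^2/(4S)\}$, and L\'evy's continuity theorem applies.\done

\section*{Appendix B: Proof of Theorem 3}
Since $\psi$ is finite, it is differentiable, with $\psi(0)=0$ and
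$\psi'(0)=\E\bx$. Hence
\begin{equation}
g(\tau)\dfz\psi(\tau)/\tau\quad(\tau\ne0),\qquad g(0)\dfz\E\bx,
\end{equation}
is continuous on $\R$, and $\omega'=g$. We need one lemma, which is proved at the
end of this appendix.

\head{\textsc{Lemma 1}.} {\em For every continuous $f:[0,1]\to\R$,}
\begin{equation}
\boxed{\;\lim_{\mu\to0}\sum_{i,\ell}w_{i,\ell}\,
f\!\left(\frac{w_{i,\ell}}{\mu}\right)=\int_0^1f(u/S)\,du\;}
\label{eq:lemma}
\end{equation}

\head{\em Proof of Part $i)$ of Theorem~3:} The weights add up to one, so
Jensen's inequality gives, for every $n$ and $t$,
\begin{equation}
\exp\Big\{t\sum_{i\le n}\sum_{\ell}w_{i,\ell}\,\bx_\ell(i)\Big\}
\le\exp\Big\{|t|\sum_{i,\ell}w_{i,\ell}\,|\bx_\ell(i)|\Big\}
\le\sum_{i,\ell}w_{i,\ell}\,e^{|t\,\bx_\ell(i)|}.
\end{equation}
The last expression has expectation
$\E\,e^{|t\bx|}\le e^{\psi(t)}+e^{\psi(-t)}<\infty$. By dominated convergence and
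independence, $\phi_{k,\mu}(t)=\sum_{i,\ell}\psi(t\,w_{i,\ell})$ for all $t$. Now
write $\psi(\tau)=\tau g(\tau)$ and apply Lemma~1 with $f(s)=t\,g(ts)$:
\begin{equation}
\mu\,\phi_{k,\mu}(t/\mu)
=\sum_{i,\ell}w_{i,\ell}\;t\,g\!\left(\frac{t\,w_{i,\ell}}{\mu}\right)
\;\stackrel{\mu\to0}{\longrightarrow}\;
\int_0^1t\,g(tu/S)\,du=S\,\omega(t/S).
\end{equation}

\head{\em Proof of Part $ii)$ of Theorem~3:} The limit $S\,\omega(t/S)$ is finite
and differentiable on $\R$. The G\"artner--Ellis theorem gives the LDP, and the
substitution $t=Ss$ shows that the rate function is
$\sup_t[\gamma t-S\,\omega(t/S)]=S\,\Omega(\gamma)$.

\head{\em Proof of Lemma~1:} For $u\in(0,1)$, let $n=n_\mu(u)$ be the positive
integer such that
\begin{equation}
(1-\mu)^{n}<u\le(1-\mu)^{n-1}.
\label{eq:index}
\end{equation}
The set on which $n_\mu(u)=i$ is an interval of length $\mu(1-\mu)^{i-1}$.
By~(\ref{eq:w}), we have the exact identity
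\begin{equation}
\sum_{i,\ell}w_{i,\ell}\,f\!\left(\frac{w_{i,\ell}}{\mu}\right)
=\int_0^1\sum_{\ell=1}^S b_{k,\ell}(n)\,
f\big((1-\mu)^{n-1}b_{k,\ell}(n)\big)\,du .
\label{eq:identity}
\end{equation}
Fix $u$ and let $\mu\to0$. By~(\ref{eq:index}), $(1-\mu)^{n-1}$ lies between $u$
and $u/(1-\mu)$, so it tends to $u$. Also $n>\ln u/\ln(1-\mu)\to\infty$, so
$b_{k,\ell}(n)\to1/S$. The integrand in~(\ref{eq:identity}) thus tends to
$f(u/S)$. Its magnitude never exceeds $\max|f|$, and bounded convergence
yields~(\ref{eq:lemma}).\done

\section*{Appendix C: Convexity and Continuity of $\Omega(\gamma)$}
This appendix is not needed for Theorem~3. It serves to pass from the
bounds~(\ref{eq:LDP}) to the limit~(\ref{eq:exact}) and to justify Remark~II.
Properties of this kind are known (see~\cite[App.~C]{MBMS} and~\cite{ASL,Book}),
and we prove the ones we use.
\begin{itemize}
\item[$i)$] $\Omega$ is convex and nonnegative, and vanishes only at $\E\bx$.
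\item[$ii)$] $\Omega$ is continuous as a map from $\R$ to $[0,\infty]$.
\end{itemize}

\head{\em Proof:} As a supremum of affine functions, $\Omega$ is convex and lower
semicontinuous. Since $\bx$ is not constant, $\psi$ is strictly convex, so its
chord slope $g$ is strictly increasing. Hence $\gamma t-\omega(t)$ is concave in
$t$, and $J\dfz g(\R)$ is an open interval.

$i)$ At $t=0$, the concave function $\gamma t-\omega(t)$ has value $0$ and slope
$\gamma-\E\bx$. Its supremum is zero if this slope is zero, and positive
otherwise.

$ii)$ If $\gamma=g(s)\in J$, the supremum is attained at $t=s$ and is finite. If
$\gamma\ge\sup J$, then $r(\tau)\dfz\gamma\tau-\psi(\tau)=\tau[\gamma-g(\tau)]$
is positive and concave on $(0,\infty)$, and hence nondecreasing. For $t>1$,
\begin{equation}
\Omega(\gamma)\ge\gamma t-\omega(t)=\int_0^t\frac{r(\tau)}{\tau}\,d\tau
\ge r(1)\ln t ,
\end{equation}
so $\Omega(\gamma)=\infty$. The case $\gamma\le\inf J$ follows on replacing $\bx$
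by $-\bx$. On the open interval $J$, the function $\Omega$ is finite and convex,
hence continuous. At any other point it equals $\infty$, and there lower
semicontinuity is the same as continuity.\done

\end{document}
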